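# Wave decoherence with long-range correlations by one Gaussian integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez showed that a rescaled Wigner transform of the Schrödinger equation with a slowly decorrelating Gaussian potential converges in probability to the solution of a fractional diffusion equation. We prove this by differentiating the mean-square error and integrating by parts once. Unitarity bounds every resulting term, so no correctors, martingales or diagrams are needed. The same identity gives Gomez's random limit at the critical scale.

## 1. Setting and results

Fix $d\ge1$, $\gamma\in[0,1)$, $\nu>0$, $\alpha\in(1/2,1)$ and $\beta\in(0,1/2]$, with $\theta:=2(\alpha+\beta-1)\in(0,1)$. Let $V$ be the real centered Gaussian field with
$$
\mathbb E\,V(t,x)V(r,x')=\frac1{(2\pi)^d}\int e^{ip\cdot(x-x')}e^{-\nu|p|^{2\beta}|t-r|}\frac{a(p)}{|p|^{d+2\alpha-2}}\,dp, \tag{1}
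$$
where $a$ is positive, even, continuous and rapidly decaying. For $\frac1{1+\theta}\le s<1$ and $\epsilon\in(0,1)$, put
$$
s_c=\frac{1-s}\theta\le s,\qquad \delta=\epsilon^{s_c},\qquad h=\epsilon^{s-s_c},\qquad \tau=\epsilon^{s+\gamma-2\beta s_c}.
$$
Then $\delta\to0$ as $\epsilon\to0$, and $\tau\le h\le1$. The wave solves
$$
i\partial_t\phi_\epsilon=-\tfrac{\epsilon^s}2\Delta\phi_\epsilon+U\phi_\epsilon,\qquad U(t,x)=\epsilon^{\frac{1-\gamma}2-s}\,V\Big(\frac t{\epsilon^{s+\gamma}},\frac x{\epsilon^s}\Big),
$$
with $\phi_\epsilon(0,x,\zeta)=\phi_0(x)e^{i\zeta\cdot x/h}$. The parameter $\zeta$ has a rapidly decreasing probability density $\mu$. Define
$$
u_\epsilon(t,x,y)=\int\phi_\epsilon\big(t,x-\tfrac{hy}2,\zeta\big)\overline{\phi_\epsilon\big(t,x+\tfrac{hy}2,\zeta\big)}\,\mu(\zeta)\,d\zeta .
$$
The Wigner transform is $W_\epsilon=\mathcal Fu_\epsilon$, where $\mathcal Fu(x,k)=(2\pi)^{-d}\int e^{ik\cdot y}u(x,y)\,dy$. On $L^2(\mathbb R^{2d})$, the map $\mathcal F$ is a constant multiple of a unitary.

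Take $\phi_0\in L^2\cap L^4$. The $L^4$ condition is the hypothesis $W_0:=|\phi_0(x)|^2\mu(k)\in L^2$ of [1]. We have
$$u_\epsilon(0)=\hat\mu(y)\,\phi_0(x-hy/2)\,\overline{\phi_0(x+hy/2)}.$$
By Hölder's inequality and continuity of translations in $L^4$, the data $W_\epsilon(0)$ are bounded in $L^2$ and tend to $W_0$ if $s_c<s$. If $s_c=s$, then $u_\epsilon(0)=u_0$ does not depend on $\epsilon$.

Finally, put
$$
m_0(dq)=\frac{a(0)\,dq}{(2\pi)^d\nu|q|^{d+\theta}},\qquad \psi(y)=\int4\sin^2\Big(\frac{q\cdot y}2\Big)m_0(dq)=\sigma|y|^\theta. \tag{2}
$$

The main theorem is the following.

**Theorem 1** ([1, Theorem 4.1]). *Let $s_c<s$. Let $W(t)=\mathcal Fe^{-t\psi}\mathcal F^{-1}W_0$, which is the unique $L^2$-bounded solution of*
$$\partial_tW=-\sigma(-\Delta_k)^{\theta/2}W,\qquad W(0)=W_0 .$$
*Then for every $T>0$ and $\lambda\in L^2(\mathbb R^{2d})$,*
$$
\lim_{\epsilon\to0}\mathbb E\sup_{t\le T}|\langle W_\epsilon(t)-W(t),\lambda\rangle|=0. \tag{3}
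$$
*Consequently $\sup_{t\le T}d_{\mathcal B}(W_\epsilon(t),W(t))\to0$ in probability. Here $\mathcal B$ is the closed $L^2$ ball of radius $\sup_\epsilon\|W_\epsilon(0)\|$, and $d_{\mathcal B}(f,f')=\sum_j2^{-j}|\langle f-f',e_j\rangle|$ with $(e_j)$ dense in $\mathcal B$.*

The further condition $s>1/(2\kappa_\gamma)$ in [1] is equivalent to $\tau\to0$, so it follows from $s_c<s$.

We also prove the companion result. Write $z=(x,y)$, and let $\Phi$ be the continuous real centered Gaussian field with
$$
\mathbb E\,\Phi(t,z)\Phi(r,z')=2(t\wedge r)\int4\sin\frac{q\cdot y}2\,\sin\frac{q\cdot y'}2\,\cos\big(q\cdot(x-x')\big)\,m_0(dq).
$$

**Theorem 2** ([1, Theorem 4.2]). *Let $s_c=s$, and suppose $\gamma>0$ or $\beta<1/2$. Then $W_\epsilon$ converges in law to $\mathcal F(e^{i\Phi}u_0)$ in $C([0,\infty);L^2)$, with the norm topology on $L^2$. The process $e^{i\Phi}u_0$ is the unique solution of the Itô equation $du=-\psi u\,dt+iu\,d\Phi$ with $u(0)=u_0$.*

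**Two printed constants need correcting.** Polar coordinates in (2) give
$$
\sigma=\frac{2a(0)}{(2\pi)^d\nu}\,\frac{\Gamma(1-\theta)\cos(\pi\theta/2)}{\theta}\int_{\mathbb S^{d-1}}|\omega_1|^\theta\,dS(\omega).
$$
Our generator is $\lambda\mapsto2\int(\lambda(k+q)-\lambda(k))\,m_0(dq)$. This is the generator $G_1$ derived in the proof in [1], except that $\nu$ is dropped there. The closed form for $\sigma$ printed in [1] misevaluates that integral. Similarly, the Brownian field in the explicit formula of [1, Theorem 4.2] needs the factor $(2a(0)/((2\pi)^d\nu))^{1/2}$.

### Previous work

Both theorems are due to Gomez [1]. His proof, the only one I know, uses the perturbed-test-function method, following Bal–Papanicolaou–Ryzhik [3] and his own treatment of $s=1$ [2]. It needs:

- the Markov structure of $V$ and pseudogenerators;
- two correctors, with a metric-entropy bound and fourth-order Gaussian moment computations;
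- Kushner's tightness theorem;
- a martingale problem to identify subsequential limits.

Related limits for the wave function were obtained through Duhamel series by Bal–Komorowski–Ryzhik [4] and Gu–Ryzhik [5]. Poupaud–Vasseur [6] have a short Duhamel argument for kinetic limits, but it assumes a finite range of dependence in time. This account is from memory, as I could not search the literature.

### What is new

The contribution is the proof, which uses none of the four ingredients above and no lemma from [1]. It starts from Gaussian integration by parts, known in wave propagation as the Furutsu–Novikov formula [7, 8]. That formula is not closed, because it contains the full random propagator. We close it with two observations.

1. Since $\theta<1$, unitarity alone bounds the formula uniformly in $\epsilon$.
2. That same bound shows that, over one correlation time, the propagator is close to the identity on the functions that matter.

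Theorem 1 then follows from dominated convergence, Plancherel's theorem and Kolmogorov's tightness criterion. The proof works for any deterministic initial data that are bounded and weakly convergent in $L^2$.

## 2. The equation for $u_\epsilon$

Regard $H=L^2(\mathbb R^{2d};\mathbb C)$ as a **real** Hilbert space, with $\langle f,f'\rangle=\operatorname{Re}\int f\overline{f'}$. Let $\mathcal S$ be the Schwartz space. The function $u=u_\epsilon$ solves the Wigner equation in the variables $(x,y)$:
$$
\partial_tu=(A+iD(t))u,\qquad A=-i\delta\,\nabla_x\!\cdot\!\nabla_y,\qquad D(t,z)=U\big(t,x+\tfrac{hy}2\big)-U\big(t,x-\tfrac{hy}2\big). \tag{4}
$$
Both $A$ and $iD$ are skew-symmetric. Almost surely, (4) has a unitary propagator $P(t,r)$ that preserves $\mathcal S$. This routine fact is proved in the appendix. For $\lambda\in\mathcal S$,
$$
\tfrac d{dt}\langle u(t),\lambda\rangle=-\langle u(t),(A+iD(t))\lambda\rangle. \tag{5}
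$$

Define
$$
b_q(z)=2\sin\frac{q\cdot y}2\Big(\cos\frac{q\cdot x}h+\sin\frac{q\cdot x}h\Big),\qquad g_q=\frac{\nu|q|^{2\beta}}\tau,\qquad m(dq)=\frac{a(\delta q)\,dq}{(2\pi)^d\nu|q|^{d+\theta}}.
$$
Substitute $p=\delta q$ in (1). Since $\epsilon^{1-\gamma-2s}\delta^{2-2\alpha}=1/\tau$, the covariance of $U$ is $\int e^{iq\cdot(x-x')/h}g_qe^{-g_q|t-r|}m(dq)$. Now use
$$(\cos\xi+\sin\xi)(\cos\xi'+\sin\xi')=\cos(\xi-\xi')+\sin(\xi+\xi')$$
and discard the terms odd in $q$. This gives
$$
\mathbb E\,D(t,z)D(r,z')=\int b_q(z)b_q(z')\,g_qe^{-g_q|t-r|}\,m(dq). \tag{6}
$$
The same cancellation and dominated convergence give
$$
\psi_\epsilon:=\int b_q^2\,m(dq)=\int4\sin^2\frac{q\cdot y}2\,m(dq)\longrightarrow\psi\quad\text{locally uniformly}. \tag{7}
$$

The following bounds are uniform in $\epsilon$. The last uses $0<\theta<1$.
$$
|b_q|\le3\min(1,|q||y|),\qquad m(dq)\le\frac{C\,dq}{|q|^{d+\theta}},\qquad\int\frac{1\wedge|q|}{|q|^{d+\theta}}\,dq<\infty. \tag{8}
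$$

For fixed $\epsilon$ the measure $g_q\,m(dq)$ is finite, so $D$ has bounded variance. By (5) and Fubini's theorem, the moments considered below are therefore absolutely continuous in $t$ and may be differentiated under the expectation.

## 3. Integration by parts

Let $u(t)=P(t,0)f$ with $f\in\mathcal S$ deterministic. Fix $t$, an integer $n\ge0$, finitely many times $t_j\in[0,t]$ and deterministic $\chi_j\in H$. Put
$$X=\sum_j\langle u(t_j),\chi_j\rangle,\qquad F=X^nu(t).$$
Adding a small vector $w$ to the solution at time $r\in(0,t)$ changes $F$, to first order, by
$$
L_rw=X^nP(t,r)w+nX^{n-1}\sum_{j:\,t_j>r}\langle P(t_j,r)w,\chi_j\rangle\,u(t).
$$
Terms with the factor $n$ are absent when $n=0$. Define the measure
$$\rho_t(dr,dq)=\mathbf 1_{0<r<t}\;g_qe^{-g_q(t-r)}\,dr\,m(dq).$$
Its $q$-marginal is at most $m$.

**Lemma 1.** *For deterministic $\lambda\in\mathcal S$,*
$$
\mathbb E\langle F,iD(t)\lambda\rangle=\mathbb E\int\big\langle L_r\big(ib_qu(r)\big),\,ib_q\lambda\big\rangle\,d\rho_t. \tag{9}
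$$
*Hence, with $N(\lambda)=\|A\lambda\|+\|(1+|y|)\lambda\|$ and $C$ independent of $\epsilon$ and $t$,*
$$
\big|\mathbb E\langle F,(A+iD(t))\lambda\rangle\big|\le C\|f\|\,N(\lambda)\;\mathbb E\Big[|X|^n+n|X|^{n-1}\|f\|\sum_j\|\chi_j\|\Big]. \tag{10}
$$

*Proof.* We use the classical Gaussian rotation argument. Let $D'$ be an independent copy of $D$. A superscript $\eta$ means that $D$ is replaced by $D+\eta D'$.

The jointly Gaussian fields $D+\eta D'$ and $D'-\eta D$ are uncorrelated, hence independent. So $\mathbb E\langle F^\eta,i(D'-\eta D)(t)\lambda\rangle=0$. Subtracting the case $\eta=0$ gives
$$
\mathbb E\langle F^\eta,iD(t)\lambda\rangle=\mathbb E\Big\langle\frac{F^\eta-F}\eta,\,iD'(t)\lambda\Big\rangle. \tag{11}
$$
For $t'\le t$, Duhamel's formula reads
$$
\frac{u^\eta(t')-u(t')}\eta=\int_0^{t'}P^\eta(t',r)\,iD'(r)u(r)\,dr.
$$
The norm of this vector is at most $\int_0^t\|D'(r)u(r)\|\,dr$. That bound is square integrable, because $D'$ has bounded variance and is independent of $u$. Duhamel's formula started at time $r$ also shows that $P^\eta(t',r)\to P(t',r)$ strongly as $\eta\to0$. The chain rule and dominated convergence in (11) now give
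$$
\mathbb E\langle F,iD(t)\lambda\rangle=\int_0^t\mathbb E\big\langle L_r\big(iD'(r)u(r)\big),\,iD'(t)\lambda\big\rangle\,dr.
$$

It remains to average over $D'$ with $D$ fixed. For every deterministic $w\in H$ and bounded real-linear operator $L$,
$$
\mathbb E\langle L(iD'(r)w),iD'(t)\lambda\rangle=\int\langle L(ib_qw),ib_q\lambda\rangle\,g_qe^{-g_q(t-r)}\,m(dq).
$$
For $L$ of rank one, this is (6) and Fubini's theorem. A general $L$ is a bounded strong limit of finite-rank operators, and dominated convergence applies to both sides. This proves (9).

Finally, (8) gives $\|b_qu(r)\|\le3\|f\|$ and $\int\|b_q\lambda\|\,m(dq)\le C\|(1+|y|)\lambda\|$. Since $P$ is unitary, (10) follows. ∎

**Lemma 2.** *For $0\le r\le t$ and deterministic $f,\lambda\in\mathcal S$,*
$$
\mathbb E\|P(t,r)^*f-f\|^2\le C(t-r)\,\|f\|\,N(f), \tag{12}
$$
$$
\mathbb E\langle u(t)-u(r),\lambda\rangle^4\le C'(t-r)^2. \tag{13}
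$$
*Neither constant depends on $\epsilon$. The constant $C'$ depends on $\lambda$ and on a bound for $\|f\|$.*

*Proof.* For (12), stationarity in time lets us take $r=0$. By unitarity,
$$\|P(t,0)^*f-f\|^2=2\|f\|^2-2\langle u(t),f\rangle.$$
Differentiate using (5), and apply (10) with $n=0$ and $\lambda=f$.

For (13), let $X=\langle u(t)-u(r),\lambda\rangle$, so that $|X|\le2\|f\|\|\lambda\|$. By (5) and (10), with $n=1$ and $n=3$,
$$
\tfrac d{dt}\mathbb EX^2\le C',\qquad\tfrac d{dt}\mathbb EX^4\le C'\,\mathbb EX^2.
$$
Integrate both inequalities from $t=r$, where $X=0$. ∎

## 4. Proof of Theorem 1

Here $h\to0$, and so $\tau\to0$. By unitarity, changing $u_\epsilon(0)$ by at most $\epsilon$ in norm does not affect (3). We may therefore assume $u_\epsilon(0)\in\mathcal S$.

Fix $T>0$ and $\lambda\in C_c^\infty(\{y\ne0\})$. Such functions are dense in $H$. For $0\le t\le T$, set
$$
\lambda_t=e^{-(T-t)\psi}\lambda,\qquad X(t)=\langle u(t),\lambda_t\rangle-\langle u(0),\lambda_0\rangle.
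$$
The functions $\lambda_t$ have a common compact support, and each of their derivatives is bounded uniformly in $t$. We claim that
$$
\mathbb EX(T)^2=\mathbb E\big\langle u(T)-e^{-T\psi}u(0),\lambda\big\rangle^2\longrightarrow0. \tag{14}
$$

By (5) and (9) with $n=1$,
$$
\tfrac12\tfrac d{dt}\mathbb EX^2=-\mathbb E\big[X\langle u(t),A\lambda_t\rangle\big]+\mathbb E\big[X\big(\langle u(t),\psi\lambda_t\rangle-I\big)\big]-\mathbb EJ, \tag{15}
$$
where
$$
I=\int\langle P(t,r)\,ib_qu(r),\,ib_q\lambda_t\rangle\,d\rho_t,\qquad
J=\int\langle P(t,r)\,ib_qu(r),\lambda_t\rangle\,\langle u(t),ib_q\lambda_t\rangle\,d\rho_t.
$$
By unitarity and (8), $X$, $I$ and $J$ are bounded by a deterministic constant, uniformly in $t$ and $\epsilon$. Since $X(0)=0$, it suffices to show that each term in (15) tends to zero for fixed $t\in(0,T]$. The first term is $O(\delta)$.

**The second term.** Substitute $r=t-\xi/g_q$. This turns $\rho_t$ into $\mathbf 1_{0<\xi<tg_q}\,e^{-\xi}d\xi\,m(dq)$.

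Fix $\xi>0$ and $q\ne0$. Then $t-r=O(\tau)$, and the indicator equals $1$ for small $\epsilon$. Writing $P=P(t,r)$ and using $u(t)=Pu(r)$, we have
$$
\begin{aligned}
&\langle P\,ib_qu(r),ib_q\lambda_t\rangle-\langle u(t),b_q^2\lambda_t\rangle\\
&\qquad=\langle ib_qu(r),(P^*-1)\,ib_q\lambda_t\rangle-\langle u(r),(P^*-1)\,b_q^2\lambda_t\rangle.
\end{aligned} \tag{16}
$$
The operator $A$ is of first order in $x$, so $N(ib_q\lambda_t)$ and $N(b_q^2\lambda_t)$ are $O(1+\delta/h)$. By (12), the mean square of (16) is at most
$$
C_{q,\xi}\,\tau(1+\delta/h)\le C_{q,\xi}\,(h+\delta)\longrightarrow0.
$$
Each term on the left of (16) is also bounded by $C(1\wedge|q|)$, with $C$ independent of $q$, $\xi$ and $\epsilon$. By (8), dominated convergence in $(\xi,q)$ yields
$$\mathbb E\big|I-\langle u(t),\psi_\epsilon\lambda_t\rangle\big|\to0.$$
By (7), the second term of (15) tends to zero.

**The third term.** Let $c(q)=\langle u(t),ib_q\lambda_t\rangle$. Then
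$$|c(q)|\le C|q|,\qquad |J|\le C\int|c(q)|\,|q|^{-d-\theta}\,dq.$$
We have $c(q)=\int b_qw\,dz$, where $w=\operatorname{Re}\big(u(t)\overline{i\lambda_t}\big)$ is real, has $\|w\|\le C$, and is supported in a fixed compact set. Let $\hat w$ be its Fourier transform in $x$. Cauchy–Schwarz in $y$ and Plancherel's theorem in $x$ give
$$
\int|c(q)|^2\,dq\le C\iint|\hat w(q/h,y)|^2\,dy\,dq\le Ch^d.
$$
Split the integral bounding $J$ at $|q|=\ell$, and use Cauchy–Schwarz on $|q|>\ell$:
$$
|J|\le C\big(\ell^{1-\theta}+h^{d/2}\ell^{-d/2-\theta}\big).
$$
Let $\epsilon\to0$ and then $\ell\to0$. This proves (14).

**Conclusion.** Let $\bar u(t)=e^{-t\psi}\mathcal F^{-1}W_0$. Since $T$ was arbitrary, (14) and the convergence of the initial data show that $\langle u_\epsilon(t),\lambda\rangle\to\langle\bar u(t),\lambda\rangle$ in probability for every $t$.

Kolmogorov's criterion says that continuous real processes with bounded initial values and the increment bound (13) are tight in $C[0,T]$. The limit is deterministic, so the convergence holds in probability in $C[0,T]$. By boundedness it also holds in mean. The uniform bound on $\|u_\epsilon(t)\|+\|\bar u(t)\|$ extends this to all $\lambda\in H$, which is (3). Summing (3) over $\lambda=e_j$ with weights $2^{-j}$ gives the statement about $d_{\mathcal B}$.

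Under $\mathcal F^{-1}$ the limit equation becomes $\partial_t\bar u=-\psi\bar u$. For any bounded weak solution, $\langle\bar u(t),\lambda_t\rangle$ is constant, which proves uniqueness. ∎

## 5. The critical scale: proof of Theorem 2

This section is not needed for Theorem 1. Now $h=1$ and $\tau=\epsilon^{\gamma+(1-2\beta)s}\to0$. Both $P(t,0)$ and multiplication by $e^{i\Phi(t)}$ are isometries. We may therefore assume $u_0\in C_c^\infty(O)$ for some ball $O$.

We use a standard approximation principle [9, Theorem 3.2]. Suppose that $Y_\epsilon^K\Rightarrow Y^K$ for each $K$, that $Y^K\Rightarrow Y$, and that $\lim_K\limsup_\epsilon\mathbb P(\operatorname{dist}(Y_\epsilon^K,Y_\epsilon)>\eta)=0$ for all $\eta>0$. Then $Y_\epsilon\Rightarrow Y$.

**Comparison with a pure phase.** Split $D=D^{\le}+D^>$ into independent fields by restricting the spectrum to $|q|\le K$ and to $|q|>K$. Put
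$$\Phi_\epsilon^K(t)=\int_0^tD^\le(r)\,dr,\qquad v=e^{i\Phi_\epsilon^K}u_0.$$
Since $\|u\|=\|v\|=\|u_0\|$,
$$
\tfrac12\tfrac d{dt}\|u-v\|^2=\langle u,Av\rangle+\langle u,iD^>v\rangle.
$$

Condition on $D^\le$, so that $v$ is deterministic. The proof of (9) is unchanged when only $D^>$ is perturbed, with $m$ restricted to $|q|>K$. Taking $n=0$ gives
$$
|\mathbb E\langle u,iD^>v\rangle|\le9\|u_0\|^2\,m(|q|>K)\le CK^{-\theta}.
$$

Next, by (6),
$$
\mathbb E\,\Phi_\epsilon^K(t,z)\Phi_\epsilon^K(t',z')=\int_{|q|\le K}b_q(z)b_q(z')\Big[\int_0^t\!\!\int_0^{t'}g_qe^{-g_q|r-r'|}\,dr'dr\Big]m(dq). \tag{17}
$$
The bracket is at most $2(t\wedge t')$ and converges to that value. For $z\in O$ and $|q|\le K$, the function $b_q$ and its first two derivatives are bounded by $C_K|q|$. Hence the Gaussian field $\Phi_\epsilon^K$ and its first two $z$-derivatives have moments bounded on $[0,T]\times O$, uniformly in $\epsilon$. Thus $\mathbb E\|Av\|\le C_{K,T}\,\delta$, and
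$$
\sup_{t\le T}\mathbb E\|u(t)-v(t)\|^2\le C_{K,T}\,\delta+C_TK^{-\theta}. \tag{18}
$$

**Finite-dimensional distributions.** Let $\Phi^K$ be the part of $\Phi$ with frequencies $|q|\le K$. The derivative bounds and the compact embedding $H^1(O)\subset L^2(O)$ make $\Phi_\epsilon^K(t)$ tight in $L^2(O)$. By (17), these Gaussian fields converge in law to $\Phi^K(t)$, jointly at finitely many times.

Moreover, $\mathbb E\|\Phi(t)-\Phi^K(t)\|_{L^2(O)}^2\le CtK^{-\theta}$, and $\varphi\mapsto e^{i\varphi}u_0$ is Lipschitz from real $L^2(O)$ to $H$. By (18) and the approximation principle, the $H$-valued finite-dimensional distributions of $u_\epsilon$ converge to those of $\bar u:=e^{i\Phi}u_0$.

**Paths.** Take an orthonormal basis of $H$ contained in $\mathcal S$, and let $\Pi_n$ project onto its first $n$ vectors. By (13) and the previous step, $\Pi_nu_\epsilon\Rightarrow\Pi_n\bar u$ in $C([0,T];H)$. Conservation of the norm then gives
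$$
\sup_{t\le T}\|(1-\Pi_n)u_\epsilon\|^2=\|u_0\|^2-\inf_{t\le T}\|\Pi_nu_\epsilon\|^2\ \Rightarrow\ \sup_{t\le T}\|(1-\Pi_n)\bar u\|^2.
$$
The right side tends to zero almost surely as $n\to\infty$, because $\bar u([0,T])$ is compact in $H$. The approximation principle gives $u_\epsilon\Rightarrow\bar u$ in $C([0,T];H)$ for every $T$.

**The Itô equation.** For each $z$, the process $\Phi(\cdot,z)$ is a Brownian motion with variance $2\psi(y)t$. Itô's formula gives $d\bar u=-\psi\bar u\,dt+i\bar u\,d\Phi$.

Let $w$ be the difference of two continuous adapted $H$-valued solutions. On any ball $O'$ the function $\psi$ is bounded, so the equation holds in $L^2(O')$. In Itô's formula for $\|w\|_{L^2(O')}^2$, the martingale term vanishes because $\Phi$ is real. The drift $-2\int_{O'}\psi|w|^2$ cancels the quadratic variation term. Hence $w=0$. ∎

## Appendix: the propagator

This appendix proves well-posedness at fixed $\epsilon$, which [1] takes for granted. Call a real function $D(t,z)$ *tame* if it and all its $z$-derivatives are jointly continuous and $O(1+|z|)$, locally uniformly in $t$. Linear combinations of tame functions are tame.

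**Our potentials are almost surely tame.** The spectral measure in (1) has all moments. By Kolmogorov's continuity theorem, each $\partial_x^lV$ is continuous, and the supremum $S_j$ of its modulus over $[0,T]\times(j+[0,1]^d)$ has all moments. By stationarity, $\sum_{j\in\mathbb Z^d}\mathbb P(S_j>1+|j|)<\infty$, and Borel–Cantelli applies. The same argument covers the restricted spectra of Section 5.

**Tame potentials have propagators.** Let $\|f\|_n^2=\sum_{|j|+|l|\le n}\|z^j\partial^lf\|^2$. For $R\ge1$ let $D_R=\chi(z/R)D$, where $\chi\in C_c^\infty$ is real and equals $1$ on the unit ball. Since $iD_R$ is a bounded perturbation of $A$ in each of these norms, $A+iD_R$ has a propagator $P_R$ that is unitary on $H$ and preserves $\mathcal S$.

Commuting $z^j\partial^l$ with $A$ trades a power of $z$ for at most one derivative. Commuting it with $D_R$ trades at least one derivative for at most one power of $z$. Gronwall's lemma therefore gives $\|P_R(t,r)f\|_n\le C_{n,T}\|f\|_n$ for $r,t\in[0,T]$, uniformly in $R$.

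For $R'\ge R$ we have $\|(D_{R'}-D_R)f\|_n\le C_{n,T}R^{-1}\|f\|_{n+2}$. By Duhamel's formula, $P_R(t,r)f$ converges in $\mathcal S$, uniformly for $r,t\in[0,T]$. The limit defines a unitary propagator $P$ that depends measurably on $D$. Its orbits in $\mathcal S$ are continuously differentiable, which justifies the Duhamel formulas used above.

Finally, if $u$ is an $L^2$-bounded weak solution of (4) and $\lambda\in\mathcal S$, then $r\mapsto\langle u(r),P(r,t)\lambda\rangle$ is constant. Thus $u(t)=P(t,0)u(0)$, so our solution is the one considered in [1].
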